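\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.1cm,top=1.8cm,right=2.1cm,bottom=2.2cm,letterpaper]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On the inflow threshold for steady Navier-Stokes flows past an obstacle\\
in a three-dimensional channel: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the stationary Navier-Stokes equations in a cubic channel with an obstacle, with a prescribed inflow, no-slip walls and a \textit{do-nothing} outlet. Sperone found explicit conditions on the inflow under which there is exactly one weak solution in an explicit ball. We give a short and self-contained proof of his result, for the same class of data and with a better bound on the solution. The inflow is extended to a solenoidal field by means of a double sine series and two one-dimensional integrals, so that neither the Bogovskii operator nor any sharp Sobolev inequality is needed.
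\end{abstract}

\section{Introduction}

A viscous flow around a body is usually computed in a box, which the fluid enters with a known velocity and leaves with an unknown one. A common choice on the exit is the \textit{do-nothing} condition \cite{HRT}. This condition does not control the kinetic energy that a backflow may bring into the box, and the classical theory gives steady solutions only for small data \cite{FR,Galdi08,HRT}. It is therefore useful to know how small the data have to be.

We adopt the setting of \cite{S}. The obstacle $K\subset\R^3$ is a bounded, simply connected Lipschitz domain whose closure lies in a cube $Q$, and
\begin{equation}\label{Omega}
Q=(-L,L)^3,\qquad \Omega=Q\setminus\overline K .
\end{equation}
(The further assumption $L>\operatorname{diam}(K)$ of \cite{S} will not be used.) The inlet $\Gamma_I$ and the outlet $\Gamma_O$ are the faces of $Q$ in the planes $x=-L$ and $x=L$. The walls $\Gamma_W$ consist of $\partial K$ and of the four lateral faces. Given a viscosity $\eta>0$ and an inflow $h:\Gamma_I\to\R^3$, the velocity $u$ and the pressure $p$ are required to satisfy
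\begin{equation}\label{ns}
\left\{
\begin{aligned}
&-\eta\Delta u+(u\cdot\nabla)u+\nabla p=0,\quad \nabla\cdot u=0\ \text{ in }\Omega,\\
&u=h\ \text{ on }\Gamma_I,\qquad u=0\ \text{ on }\Gamma_W,\qquad \eta\,\partial_n u-p\,\hat n=0\ \text{ on }\Gamma_O,
\end{aligned}
\right.
\end{equation}
where $\hat n$ is the outer unit normal. Uniqueness for \eqref{ns} is understood \textit{within a ball}, here as in \cite{Galdi08,S}. We refer to \cite{LH} for examples of multiple solutions in other geometries, and to \cite{FSS} for large data under a modified outflow condition.

Sperone \cite[Theorem 3.3 and Corollary 3.1]{S} made both the admissible size of $h$ and the radius of the ball explicit. His proof has three parts. The first is a quantitative solution of
\begin{equation}\label{div}
\nabla\cdot v_0=0\ \text{ in }\Omega,\qquad v_0=h\ \text{ on }\Gamma_I,\qquad v_0=0\ \text{ on }\Gamma_W .
\end{equation}
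It is taken from Fragal\`a, Gazzola \& Sperone \cite{FGS}, who combine an infinity-harmonic cut-off, a decomposition into star-shaped sets and a quantitative form of Dur\'an's estimate \cite{Duran} for the Bogovskii operator; see \cite{GGS} for a recent account of the constants involved. The second part bounds several embedding constants through reflections and the sharp inequalities of Faber-Krahn, Talenti and del Pino-Dolbeault. The third is a fixed point argument for the forcing term of a Stokes problem, set in a solenoidal subspace of $L^{3/2}(\Omega)$ as in \cite{FR}.

The purpose of this paper is to prove the same two statements by elementary means. The main simplification concerns \eqref{div}, which we solve one component at a time. The axial field $h_1(y,z)e_1$ is already solenoidal, and we remove it from the obstacle by cutting off a vector potential. Each tangential component is carried by a planar stream function, which is the integral of that component over a moving interval. The interval slides out of the cross-section exactly at the lateral walls, so the no-slip condition holds without any correction. The resulting bound is smaller than the one in \cite{S}. After this, one $L^4$ inequality replaces all the embedding estimates, and the fixed point is found directly for the velocity.

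The devices we use have classical origins. Cutting off a vector potential goes back to Leray and Hopf, see \cite{Galdi11,Lad}; it yields explicit bounds for constant and Poiseuille data in \cite{GP,GS} and in \cite[Section 4]{S}. Lifting a trace by averages over sets whose size is the distance to the boundary is Gagliardo's idea \cite{Gag}, and averages over intervals are familiar in finite element theory \cite{BS,PS}. The $L^4$ estimate follows Ladyzhenskaya's argument \cite{Lad}, and iteration around the Stokes flow is the standard route to small solutions, see for instance \cite{Galdi08}. Our contribution is the construction of Section \ref{secext}, which covers every $h\in H^1_0(\Gamma_I)$, and the observation that these tools reach the constants of \cite{S}.

Section \ref{sectools} contains the $L^4$ inequality and the solution of \eqref{div}. In Section \ref{secns} we solve \eqref{ns} and recover Sperone's results as Theorem \ref{main} and Corollary \ref{maincor}.

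\section{Elementary tools}\label{sectools}

Scalar and vector function spaces share the same symbol, and $|\cdot|$ is the Euclidean norm of vectors and matrices. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. We identify $\Gamma_I$ with the square $D=(-L,L)^2$ and write $\|\cdot\|_D$ for the norm of $L^2(D)$. For a function $F$ on $Q$ we also use the norm on a cross-section,
$$
\|F\|_{(x)}\doteq\|F(x,\cdot,\cdot)\|_D .
$$
The first Dirichlet eigenvalue of $D$ is $\pi^2/(2L^2)>4/L^2$, so that
\begin{equation}\label{poinc}
\|g\|_D\le \frac L2\,\|\nabla g\|_D\qquad\forall g\in H^1_0(D).
\end{equation}

\subsection{An explicit bound for the $L^4$ embedding constant}

Let
$$
V(\Omega)=\{v\in H^1(\Omega)\ |\ v=0\text{ on }\Gamma_W\},\qquad V_*(\Omega)=\{v\in V(\Omega)\ |\ v=0\text{ on }\Gamma_I\}.
$$
We extend these functions by zero to $K$. Applying \eqref{poinc} on each cross-section gives $\|v\|_2\le\frac L2\|\nabla v\|_2$ in $V(\Omega)$. The statements of \cite{S} involve the constants
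\begin{equation}\label{sob}
\mathcal S_p\doteq\inf_{v\in V_*(\Omega)\setminus\{0\}}\frac{\|\nabla v\|_2^2}{\|v\|_p^2},\qquad
\mathcal J_p\doteq\inf_{v\in V(\Omega)\setminus\{0\}}\frac{\|\nabla v\|_2^2}{\|v\|_p^2},\qquad
m\doteq\min\left\{\sqrt[3]{\frac{3|\Omega|}{2\pi}}\,,\ \frac{4L}3\right\},
\end{equation}
where $2\le p\le6$ and $|\Omega|=|Q|-|K|$. We have $0<\mathcal J_p\le\mathcal S_p$, and these numbers are the same for scalar and for vector functions because $|\nabla|v||\le|\nabla v|$. We shall not need to estimate them.

\begin{theorem}\label{L4}
Every scalar or vector function $u\in V(\Omega)$ satisfies
\begin{equation}\label{eqL4}
\|u\|_4^2\le\min\left\{\left(\frac58\right)^{2/3}|\Omega|^{1/6},\ \frac{\sqrt{5L}}4\right\}\|\nabla u\|_2^2\le\frac56\,\sqrt m\,\|\nabla u\|_2^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let first $u$ be smooth in $\overline Q$ and zero on the lateral faces. In the next two displays the $L^p$ norms are taken over $Q$, and $\nabla'=(\partial_y,\partial_z)$. Integrating $\partial_y|u|^2$ from both walls gives $|u|^2\le\int_{-L}^L|u||\partial_yu|\,dy$, and the same holds in the variable $z$. We multiply these two inequalities and integrate over $D$:
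$$
\int_D|u|^4\,dy\,dz\le\|u\|_{(x)}^2\|\partial_yu\|_{(x)}\|\partial_zu\|_{(x)}\le\frac12\|u\|_{(x)}^2\|\nabla'u\|_{(x)}^2 .
$$
The function $x\mapsto\|u\|_{(x)}^2$ is bounded by its mean plus its total variation. Therefore
$$
\|u\|_4^4\le\frac12\left(\frac{\|u\|_2^2}{2L}+2\|u\|_2\|\partial_xu\|_2\right)\|\nabla'u\|_2^2\le\frac58\,\|u\|_2\|\nabla u\|_2^3,
$$
where we used $\|u\|_2\le\frac L2\|\nabla u\|_2$ and $2\|\partial_xu\|_2\|\nabla'u\|_2\le\|\nabla u\|_2^2$. By density this holds for all $u\in V(\Omega)$. Inserting either $\|u\|_2\le|\Omega|^{1/4}\|u\|_4$ or $\|u\|_2\le\frac L2\|\nabla u\|_2$ gives the first inequality in \eqref{eqL4}. The second follows from $(5/8)^{2/3}(2\pi/3)^{1/6}<0.83$ and $\sqrt{15}/8<0.49$.
\end{proof}

\subsection{Solenoidal extension of the inflow through explicit potentials}\label{secext}

As in \cite{FGS,S}, suppose that
\begin{equation}\label{box}
K\subset(-a,a)\times(-b,b)\times(-c,c),\qquad L>a\ge b\ge c>0,
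\end{equation}
and put $\ell\doteq L-a$. In \cite{S} an inflow $h=(h_1,h_2,h_3)\in H^1_0(\Gamma_I)$ is measured by
\begin{equation}\label{Phi}
\Phi(h)\doteq\sqrt{2L}\left(\frac{1+M}{\ell}\|h\|_D+\|\nabla h\|_D+M\,\|\partial_yh_2+\partial_zh_3\|_D\right),
\end{equation}
where
$$
M=\sqrt{12\left(1+\frac{16}\gamma(L^3-abc)\right)}\left[327.23+\frac{445.17\sqrt\sigma}{\ell^{3/2}}+\frac{153.85\,\sigma}{\ell^3}+\frac{144L^2}{\ell^2}\left(22.4+\frac{15.79\sqrt\sigma}{\ell^{3/2}}\right)^2\right]^{1/2}
$$
and, after factoring the expressions given there,
$$
\begin{aligned}
\sigma&=8L^3-(L+a)(L+b)(L+c),\\
\gamma&=2\big[(L-a)(L^2-bc)+(L-b)(L^2-ac)+(L-c)(L^2-ab)\big].
\end{aligned}
$$
Both $\sigma$ and $\gamma$ are positive, so $M\ge\sqrt{12}\cdot12\cdot22.4\,L/\ell>930\,L/\ell$. This is all we need to know about $M$. It shows that
\begin{equation}\label{Lambda}
\Lambda(h)\doteq\sqrt{2L}\left(\|\nabla h\|_D+\frac{355\,L}{\ell^2}\|h\|_D\right)\le\Phi(h).
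\end{equation}

\begin{theorem}\label{ext}
Assume \eqref{box}. For every $h\in H^1_0(\Gamma_I)$, problem \eqref{div} has a solution $v_0\in H^1(\Omega)$ with $\|\nabla v_0\|_2\le\Lambda(h)$.
\end{theorem}

\begin{proof}
It is enough to treat $h\in C_c^\infty(D)\setminus\{0\}$. A general $h$ is a limit of such data in $H^1_0(D)$, and any weak limit in $V(\Omega)$ of the corresponding extensions has the required properties. For each $i$ we construct a solenoidal field $w_i\in H^1(Q)$ that equals $h_ie_i$ on $\Gamma_I$ and vanishes on the lateral faces and in $(-a,a)^3$. Then $v_0=w_1+w_2+w_3$ solves \eqref{div}.

\medskip\noindent
\textbf{Step 1: the normal component.} Solve $\Delta f=h_1$ in $D$, $f=0$ on $\partial D$, by a double sine series. By Parseval's identity,
$$
\|\nabla^2f\|_D=\|h_1\|_D,\qquad\|\nabla f\|_D\le\frac L2\|h_1\|_D .
$$
The field $\Psi=(0,-\partial_zf,\partial_yf)$, which does not depend on $x$, satisfies $\nabla\times\Psi=h_1e_1$.

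Let $\theta\in C^{1,1}([-L,L])$ be the even function that equals $1$ on $[-a,a]$ and has $\theta''=-4/\ell^2$ on $(a,a+\ell/2)$ and $\theta''=4/\ell^2$ on $(a+\ell/2,L)$. Then $0\le\theta\le1$, $|\theta'|\le2/\ell$ and $\theta(\pm L)=\theta'(\pm L)=0$. Hence $\xi=\theta(x)\theta(y)\theta(z)$ equals $1$ in $(-a,a)^3$, vanishes on $\partial Q$ together with its gradient, and satisfies $|\nabla\xi|\le2\sqrt3/\ell$ and $|\nabla^2\xi|\le12/\ell^2$. Thus
$$
w_1\doteq h_1e_1-\nabla\times(\xi\Psi)=(1-\xi)h_1e_1-\nabla\xi\times\Psi
$$
is solenoidal, belongs to $H^1(Q)$, vanishes in $(-a,a)^3$ and equals $h_1e_1$ on $\partial Q$. From
$$
|\nabla w_1|\le|\nabla h_1|+|\nabla\xi|\big(|h_1|+|\nabla^2f|\big)+|\nabla^2\xi|\,|\nabla f|
$$
we obtain, for almost every $x$,
\begin{equation}\label{w1}
\|\nabla w_1\|_{(x)}\le\|\nabla h_1\|_D+\left(\frac{4\sqrt3}\ell+\frac{6L}{\ell^2}\right)\|h_1\|_D\le E\doteq\|\nabla h\|_D+\frac{13L}{\ell^2}\|h\|_D .
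\end{equation}

\medskip\noindent
\textbf{Step 2: the tangential components.} Fix $\delta\in(0,\ell/2]$, to be chosen below. Let $g=h_2$, extended by zero to $\R^2$, and set
$$
s=x+L,\qquad\lambda=\frac{L+y}{2L},\qquad\mu=1+\frac s{2L},\qquad y_+=y+\lambda s,\qquad y_-=y-(1-\lambda)s .
$$
Notice that $y_+-y_-=s$ and $\partial_yy_\pm=\mu$. Define
$$
\psi(x,y,z)=\int_{y_-}^{y_+}g(t,z)\,dt,\qquad\chi(s)=\max\left\{1-\frac s\delta\,,\,0\right\}^2,\qquad w_2\doteq\big(-\partial_y(\chi\psi),\ \partial_x(\chi\psi),\ 0\big).
$$
The field $w_2$ is Lipschitz and solenoidal. It vanishes for $s\ge\delta$, and so in $(-a,a)^3$. Writing $g_\pm=g(y_\pm,z)$, we have $w_2=\chi W+\chi'\psi\,e_2$, where
$$
W\doteq(-\partial_y\psi,\partial_x\psi,0)=g_+A_++g_-A_-,\qquad A_+=(-\mu,\lambda,0),\quad A_-=(\mu,1-\lambda,0).
$$
On $\Gamma_I$ we have $\psi=0$ and $g_\pm=g$, hence $w_2=g\,e_2$. For $y=L$ the interval $[y_-,y_+]$ is $[L,L+s]$, and for $y=-L$ it is $[-L-s,-L]$. In both cases, and also for $z=\pm L$, the function $g(\cdot,z)$ vanishes on the whole interval. So $w_2=0$ on the lateral faces.

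Now let $0<s<\delta$. Since $\delta\le L/2$, we have $0\le\lambda\le1\le\mu\le5/4$, and therefore
$$
|A_\pm|\le\sqrt3,\qquad|\nabla A_\pm|=\frac1{\sqrt2\,L}\le\frac1{2\delta},\qquad|\nabla g_\pm|\le\sqrt3\,|(\nabla g)(y_\pm,z)| .
$$
For fixed $s$ and $\tau$, the map $y\mapsto y_-+\tau$ is affine with slope $\mu\ge1$, so composition with it does not increase $L^2$ norms. Applying this to $g_\pm$, to their gradients and to $\psi=\int_0^sg(y_-+\tau,z)\,d\tau$, we get
$$
\begin{aligned}
&\|W\|_{(x)}\le2\sqrt3\,\|g\|_D, &&\|\nabla W\|_{(x)}\le6\|\nabla g\|_D+\delta^{-1}\|g\|_D,\\
&\|\psi\|_{(x)}\le\delta\|g\|_D, &&\|\partial_z\psi\|_{(x)}\le\delta\|\nabla g\|_D .
\end{aligned}
$$
Moreover $|\chi|\le1$, $|\chi'|\le2/\delta$, $\chi''=2/\delta^2$ and $|\nabla\psi|\le|W|+|\partial_z\psi|$, so that
$$
|\nabla w_2|\le|\nabla W|+\frac2\delta\big(2|W|+|\partial_z\psi|\big)+\frac2{\delta^2}|\psi| .
$$
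As $3+8\sqrt3<17$, it follows that
\begin{equation}\label{w2}
\|\nabla w_2\|_{(x)}\le8\|\nabla h_2\|_D+\frac{17}\delta\|h_2\|_D .
\end{equation}
Exchanging the roles of $y$ and $z$ produces $w_3$, which satisfies \eqref{w2} with $h_3$ in place of $h_2$.

\medskip\noindent
\textbf{Step 3: choice of $\delta$.} Take
$$
\delta=\frac\ell L\,\frac{\|h\|_D}{\|\nabla h\|_D},
$$
which is at most $\ell/2$ by \eqref{poinc}. Then $\|\nabla h\|_D\le\|h\|_D/\delta\le LE/\ell$. By \eqref{w2}, for $s<\delta$ we have
$$
\|\nabla(w_2+w_3)\|_{(x)}\le\sqrt2\left(8\|\nabla h\|_D+\frac{17}\delta\|h\|_D\right)\le\frac{36}\delta\|h\|_D,
$$
while $w_2+w_3=0$ for $s\ge\delta$. We add \eqref{w1}, square and integrate in $x$:
$$
\|\nabla v_0\|_2^2\le2LE^2+72E\|h\|_D+\frac{1296}\delta\|h\|_D^2\le2LE^2+\frac{1368L}\ell E\|h\|_D\le2L\left(E+\frac{342}\ell\|h\|_D\right)^2 .
$$
Since $\ell\le L$, the last term is at most $\Lambda(h)^2$.
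\end{proof}

\section{The Navier-Stokes boundary-value problem}\label{secns}

Let $\mathcal V(\Omega)$ and $\mathcal V_*(\Omega)$ be the subspaces of solenoidal vector fields in $V(\Omega)$ and $V_*(\Omega)$. They are Hilbert spaces for the product $(u,v)\doteq\int_\Omega\nabla u\cdot\nabla v$, whose norm we denote by $\|u\|\doteq\|\nabla u\|_2$. When \eqref{ns} is tested with an element of $\mathcal V_*(\Omega)$, the outflow condition cancels the boundary term. This leads to the notion of solution used in \cite{S}.

\begin{definition}
A \textbf{weak solution} of \eqref{ns} with inflow $h\in H^1_0(\Gamma_I)$ is a field $u\in\mathcal V(\Omega)$ whose trace on $\Gamma_I$ is $h$ and for which
$$
\eta\,(u,\varphi)+\int_\Omega(u\cdot\nabla)u\cdot\varphi=0\qquad\forall\varphi\in\mathcal V_*(\Omega).
$$
\end{definition}

\subsection{A contraction around the Stokes flow}

Call a number $\rho>0$ \textit{admissible} if
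\begin{equation}\label{adm}
\left|\int_\Omega(u\cdot\nabla)v\cdot\varphi\right|\le\frac\eta\rho\,\|u\|\,\|v\|\,\|\varphi\|\qquad\forall u,v\in\mathcal V(\Omega),\ \ \forall\varphi\in\mathcal V_*(\Omega).
\end{equation}
By H\"older's inequality, the integral is bounded by $\|u\|_6\|\nabla v\|_2\|\varphi\|_3$ and by $\|u\|_4\|\nabla v\|_2\|\varphi\|_4$. Hence \eqref{sob} and Theorem \ref{L4} show that each of the numbers
\begin{equation}\label{rhos}
\rho_1=\eta\sqrt{\mathcal J_6\mathcal S_3},\qquad\rho_2=\frac{6\eta}{5\sqrt m},\qquad\rho_3=\frac{4\eta}{\sqrt{5L}}
\end{equation}
is admissible.

\begin{theorem}\label{fixed}
Assume \eqref{box}, let $h\in H^1_0(\Gamma_I)$ and put $r=2\Lambda(h)/\sqrt3$. Let $\rho$ be admissible, and let $R$ satisfy
$$
R\ge r,\qquad R+r<\rho .
$$
Then \eqref{ns} has exactly one weak solution with $\|\nabla u\|_2\le R$, and this solution satisfies $\|\nabla u\|_2\le r$.
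\end{theorem}

\begin{proof}
With $v_0$ from Theorem \ref{ext}, the fields in $\mathcal V(\Omega)$ with trace $h$ on $\Gamma_I$ form the closed affine space $X=v_0+\mathcal V_*(\Omega)$. Let $u_0$ be its element of least norm, that is, the Stokes flow. It is the only element of $X$ orthogonal to $\mathcal V_*(\Omega)$, and $\|u_0\|^2\le\Lambda(h)^2=3r^2/4$.

By \eqref{adm} and the Riesz theorem, there is a bilinear map $B:\mathcal V(\Omega)\times\mathcal V(\Omega)\to\mathcal V_*(\Omega)$ such that
$$
\eta\,(B(u,v),\varphi)=\int_\Omega(u\cdot\nabla)v\cdot\varphi\quad\forall\varphi\in\mathcal V_*(\Omega),\qquad\|B(u,v)\|\le\frac{\|u\|\,\|v\|}\rho .
$$
A field $u\in X$ is a weak solution if and only if $u+B(u,u)$ is orthogonal to $\mathcal V_*(\Omega)$. Equivalently, $u$ is a fixed point of the map $T:X\to X$ given by $T(u)=u_0-B(u,u)$. By bilinearity,
\begin{equation}\label{lip}
\|T(u)-T(v)\|\le\frac{\|u\|+\|v\|}\rho\,\|u-v\|\qquad\forall u,v\in X .
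\end{equation}
Since $2r<\rho$, every $u\in X$ with $\|u\|\le r$ satisfies
$$
\|T(u)\|^2=\|u_0\|^2+\|B(u,u)\|^2\le\frac{3r^2}4+\frac{r^4}{\rho^2}\le r^2 .
$$
So $T$ is a contraction of the nonempty closed set $\{u\in X\ |\ \|u\|\le r\}$ into itself, and it has a fixed point $u$ there. If $v$ is any fixed point with $\|v\|\le R$, then $\|u\|+\|v\|<\rho$, and \eqref{lip} forces $v=u$.
\end{proof}

\subsection{Explicit thresholds for the inflow}

It remains to check that the thresholds and radii of \cite{S} fall under Theorem \ref{fixed}. We begin with \cite[Theorem 3.3]{S}; the last assertion below is an improvement on it.

\begin{theorem}\label{main}
Assume \eqref{box}, and let $h\in H^1_0(\Gamma_I)$ satisfy
\begin{equation}\label{thr}
\Phi(h)\le\frac{\eta^2}{2\sqrt2}\,\frac{\sqrt{\mathcal J_6}\,\mathcal S_3}{(1+\sqrt{\mathcal S_3}\,\eta)^2}.
\end{equation}
Then \eqref{ns} has exactly one weak solution such that
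\begin{equation}\label{rad}
\|\nabla u\|_2\le\sqrt2\left[1+\frac2{\sqrt{\mathcal J_6\mathcal S_3}\,\eta}\,\frac{\beta\,\Phi(h)}{1-\beta}\right]\Phi(h),\qquad
\beta\doteq\frac{\sqrt2\,(\sqrt{\mathcal S_6}+\sqrt{\mathcal J_6})(1+\sqrt{\mathcal S_3}\,\eta)}{\sqrt{\mathcal J_6\mathcal S_6}\,\mathcal S_3\,\eta^2}\,\Phi(h).
\end{equation}
This solution satisfies $\|\nabla u\|_2\le2\Lambda(h)/\sqrt3$.
\end{theorem}

\begin{proof}
Write $\Phi=\Phi(h)$ and $t=\sqrt{\mathcal S_3}\,\eta$, and let $R$ be the radius in \eqref{rad}. Condition \eqref{thr} reads
$$
\Phi\le\frac{\rho_1}{2\sqrt2}\,\frac t{(1+t)^2},\qquad\text{whence}\qquad\Phi\le\frac{\rho_1}{8\sqrt2}.
$$
As $\mathcal J_6\le\mathcal S_6$, we have
$$
\beta\le\frac{2\sqrt2\,(1+t)\Phi}{\rho_1t}\le\frac1{1+t},\qquad\text{so that}\qquad0\le\frac2{\rho_1}\,\frac{\beta\,\Phi}{1-\beta}\le\frac{2\Phi}{\rho_1t}\le1 .
$$
Thus $\sqrt2\,\Phi\le R\le2\sqrt2\,\Phi$. By \eqref{Lambda}, $r\le2\Phi/\sqrt3$. Hence $r\le R$ and $R+r\le4\Phi<\rho_1$, and Theorem \ref{fixed} applies.
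\end{proof}

The next statement is \cite[Corollary 3.1]{S}, with the same improvement. Its constants depend on the geometry only through $m$ and $L$:
$$
j\doteq\frac1{2\pi^{1/3}}\left(\pi^2-\frac{2m^2}{L^2}\right)^{1/2},\qquad
k\doteq\frac1{\sqrt5}\left(\frac{7^{7/3}}3\right)^{1/4}\left(\frac1{2\pi^5}\right)^{1/6}\sqrt m .
$$

\begin{corollary}\label{maincor}
Assume \eqref{box}, and let $h\in H^1_0(\Gamma_I)$ satisfy
\begin{equation}\label{thrcor}
\Phi(h)\le\frac{j\,\eta^2}{2\sqrt2\,(\eta+k)^2}.
\end{equation}
Then \eqref{ns} has exactly one weak solution such that
$$
\|\nabla u\|_2\le\left(\sqrt2+\frac k\eta\right)\Phi(h).
$$
This solution satisfies $\|\nabla u\|_2\le2\Lambda(h)/\sqrt3$.
\end{corollary}

\begin{proof}
We have $j\le\pi^{2/3}/2<1.08$ and $k=0.3628\ldots\times\sqrt m$, so $j/k<3/\sqrt m$. Let $R=(\sqrt2+k/\eta)\Phi(h)$. By \eqref{Lambda}, $r\le2\Phi(h)/\sqrt3\le R$. Since $9(\eta+k)^2-8k(3\eta+k)=(3\eta-k)^2\ge0$, condition \eqref{thrcor} gives
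$$
R+r\le\left(3+\frac k\eta\right)\Phi(h)\le\frac{j\eta}{2\sqrt2}\,\frac{3\eta+k}{(\eta+k)^2}\le\frac9{16\sqrt2}\,\frac{j\eta}k<\frac25\cdot\frac{3\eta}{\sqrt m}=\rho_2 .
$$
We conclude by Theorem \ref{fixed}.
\end{proof}

\begin{remark}
Under \eqref{thr} one may also take $R=\rho_1/2$ in Theorem \ref{fixed}. This ball contains the one of radius $\sqrt2\,(1+1/t)\Phi(h)$, in which all the velocities considered in the fixed point argument of \cite{S} lie. As in that paper, nothing is claimed about solutions of large norm.
\end{remark}

\begin{remark}
The choice $\rho=\rho_3$, $R=\rho_3/2$ gives a criterion that is simpler to state. If
$$
\|\nabla h\|_{L^2(\Gamma_I)}+\frac{355\,L}{(L-a)^2}\,\|h\|_{L^2(\Gamma_I)}\le\frac\eta{2L},
$$
then $r\le2\eta/\sqrt{6L}<\rho_3/2$, so \eqref{ns} has exactly one weak solution with $\|\nabla u\|_2\le2\eta/\sqrt{5L}$. This threshold is linear in $\eta$, as the scaling of \eqref{ns} suggests. By contrast, the right-hand sides of \eqref{thr} and \eqref{thrcor} are of order $\eta^2$ as $\eta\to0$ and remain bounded as $\eta\to\infty$.
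\end{remark}

\end{document}
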